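\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\MKh}{MKh}
\DeclareMathOperator{\id}{id}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cV}{\mathcal{V}}

\title{A classification of multi-virtual links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every multi-virtual link has a unique irreducible representative as a link in a thickened surface with an additional structure. When there are two types of virtual crossings, this structure is an alternating form on the first homology of the surface. We use the representative to extend Khovanov homology to multi-virtual links, which answers a question of Kauffman for knots and links. We also prove that the equivalence of multi-virtual links with two types of virtual crossings is decidable.
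\end{abstract}

\maketitle

\section{Introduction}

Virtual links were introduced by Kauffman \cite{Ka99} as planar diagrams with an extra kind of crossing. Kamada--Kamada \cite{KK} and Carter--Kamada--Saito \cite{CKS} identified them with links in thickened surfaces up to stabilization, and Kuperberg \cite{Ku} proved that every virtual link has a unique irreducible representative. Kuperberg's theorem is the basis of Manturov's algorithm for recognizing virtual links \cite{MI}. Motivated by the Penrose evaluation of trivalent graphs, Kauffman \cite{Ka24} recently defined \emph{multi-virtual} links. Their diagrams have several types of virtual crossings, and each type has its own detour move. These links have been studied by bracket polynomials \cite{Ka24} and by quandle invariants \cite{KMV}. Kauffman \cite{Ka26} describes their diagrams on spheres with labelled handles, and asks whether virtual Khovanov homology has a non-trivial extension to multi-virtual knots, links and linkoids. We know of no earlier analogue of Kuperberg's theorem in this setting, and of no recognition algorithm.

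Suppose $T$ is the set of types. We prove that multi-virtual links are in bijection with irreducible links in thickened surfaces equipped with what we call a virtual structure (Theorem \ref{thm_main}). Unlike in Kuperberg's theorem, the surfaces may have boundary, and the structure couples their components. When $|T|=2$, a virtual structure is the same as an alternating form on the first homology. The uniqueness proof follows the cut-and-paste strategy of \cite{Ku}. The new points are to decide which boundary circles may be capped, and to compare two cuts that put parallel annuli in different orders. We give two applications. For arbitrary $T$, we answer Kauffman's question for knots and links, with coefficients in $\bZ/2$ (Theorem \ref{thm_Kh}). For $|T|=2$, we give a recognition algorithm (Theorem \ref{thm_algorithm}). We do not treat linkoids, or the recognition problem for $|T|\ge 3$.

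Section \ref{sec_notation} fixes the conventions. Section \ref{sec_structure} defines virtual structures and computes them for two types. The classification is proved in Section \ref{sec_unique}. Section \ref{sec_Kh} constructs the homology theory, and Section \ref{sec_algorithm} gives the algorithm.

\section{Notation}\label{sec_notation}

Fix a non-empty set $T$, and let $I=[0,1]$. Surfaces are compact and oriented; they may have boundary, and may be disconnected or empty. Embeddings and diffeomorphisms preserve orientations. Links are oriented. If $c$ is a simple closed curve in the interior of $\Sigma$, then $\Sigma|c$ denotes the complement of an open annular neighborhood of $c$.

A \emph{graph} is a finite graph with a cyclic order of the half-edges at each vertex. We write $N(G)$ for the surface obtained by thickening $G$. A graph embedded in a surface lies in the interior and inherits its cyclic orders from the surface, so $N(G)$ is its regular neighborhood.

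A \emph{drawing} of $G$ is a generic immersion of $G$ in the plane that respects the cyclic orders, together with a type in $T$ for each double point. Suppose all the double points on an arc in an edge have type $\alpha$. An \emph{$\alpha$--detour} replaces this arc by any other generic arc with the same ends, and gives all the new double points the type $\alpha$. Let $\cV(G)$ be the set of drawings of $G$ modulo planar isotopies and detours of all types.

A \emph{multi-virtual diagram} is a drawing of a $4$--valent graph whose vertices are classical crossings. Circles without classical crossings are allowed, and are given an auxiliary bivalent vertex. A \emph{multi-virtual link} is a class of such diagrams modulo planar isotopies, detours, and the classical Reidemeister moves \cite{Ka24}.

Ambient isotopies of $\Sigma\times I$ preserve $\Sigma\times\{0\}$ and $\Sigma\times\{1\}$. A \emph{spanning annulus} is a properly embedded annulus in $\Sigma\times I$ with non-contractible core and with one boundary circle in the interior of each of these two surfaces. We use the following standard facts \cite{Wa}.
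\begin{enumerate}
\item[(F1)] Disjoint spanning annuli can be made vertical by an ambient isotopy. The same holds for two spanning annuli that meet transversely in arcs from $\Sigma\times\{0\}$ to $\Sigma\times\{1\}$.
\item[(F2)] If $\Sigma$ has no sphere components, then a diffeomorphism $\Sigma\times I\to\Sigma'\times I$ preserving the top and the bottom is isotopic to $\varphi\times\id$, where $\varphi$ is its restriction to the top.
\end{enumerate}
A sublink of $L\subset\Sigma\times I$ is \emph{local} if it is the part of $L$ inside a disjoint union of balls whose boundaries miss $L$. It then defines a link in $S^3$. The prime decomposition of the exterior \cite{He} gives the next fact.
\begin{enumerate}
\item[(F3)] The link $L$ has a largest local sublink. Its non-split factors and their types in $S^3$ are well defined, and the local sublinks are the unions of these factors. Deleting a local sublink creates no new factors. Cutting along a spanning annulus disjoint from $L$ does not change the factors. If there are no factors and $L$ meets every component of $\Sigma\times I$, then the exterior of $L$ is irreducible.
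\end{enumerate}

\section{Virtual structures on surfaces}\label{sec_structure}

A drawing of $G$ thickens to an immersion of $N(G)$ in the plane. The immersion is two-to-one over a small square at each double point and is injective elsewhere. Each square has a type. Therefore every graph $G'\subset N(G)$ in general position has an \emph{induced} drawing.

\begin{lem}\label{lem_induced}
Induced drawings define a map $\cV(G)\to\cV(G')$, which depends only on the isotopy class of the embedding $G'\subset N(G)$. These maps are compatible with the composition of embeddings.
\end{lem}

\begin{proof}
The immersion has at most two sheets, and $G'$ is embedded in each. Hence a generic isotopy of $G'$ changes the induced drawing in only two ways: two edges on different sheets become tangent, or an edge on one sheet passes a vertex on the other. Both events take place in a single square, so both are detours of the type of that square.

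We may therefore assume that the vertices of $G'$ lie near the vertices of $G$, and that $G'$ runs in parallel strands along the edges of $G$. An arc of $G$ whose double points all have type $\alpha$ then gives parallel arcs of $G'$ with the same property. Redrawing these arcs one at a time realizes the effect of an $\alpha$--detour of $G$. Compatibility with composition holds because induced drawings are defined by restriction.
\end{proof}

In particular, if $G'$ is another spine of $N(G)$, then $\cV(G)\to\cV(G')$ is a bijection.

\begin{defn}
A \emph{virtual structure} on $\Sigma$ assigns a class $s(G)\in\cV(G)$ to every graph $G\subset\Sigma$, so that
\begin{enumerate}
\item $s(G)$ is unchanged by isotopies of $G$ in $\Sigma$,
\item if $G'\subset N(G)\subset\Sigma$, then $s(G')$ is induced by $s(G)$.
\end{enumerate}
\end{defn}

Virtual structures restrict to subsurfaces. By Lemma \ref{lem_induced}, the virtual structures on $N(G)$ are in bijection with $\cV(G)$.

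A boundary component of $\Sigma$ is called \emph{null} if $s$ extends to the surface obtained by capping that component with a disk. The extension is unique, since every graph can be isotoped off the disk. A null component remains null in every subsurface that contains a collar of it.

\begin{lem}\label{lem_null}
Suppose $c_1$ and $c_2$ are distinct null boundary components. Then $s$ extends to the surface obtained by capping both of them.
\end{lem}

\begin{proof}
Let $\Delta_1,\Delta_2$ be the capping disks. Given a graph in $\Sigma\cup\Delta_1\cup\Delta_2$, isotope it into $\Sigma$ and evaluate $s$. A generic isotopy between two graphs in $\Sigma$ meets the centers of $\Delta_1$ and $\Delta_2$ at different times. It can thus be deformed to a concatenation of isotopies with ends in $\Sigma$, each of which stays in $\Sigma\cup\Delta_1$ or in $\Sigma\cup\Delta_2$. Each of these preserves the value of $s$, so the extension is well defined and satisfies (1). To check (2), isotope $N(G)$ into $\Sigma$.
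\end{proof}

\begin{lem}\label{lem_swap}
Suppose $S^1\times[0,3]$ and $\Sigma_0$ are disjoint subsurfaces of $\Sigma$. Let $U_1=S^1\times[0,1]$ and $U_2=S^1\times[2,3]$. The diffeomorphism of $\Sigma_0\sqcup U_1\sqcup U_2$ that fixes $\Sigma_0$ and exchanges $U_1$ and $U_2$ by translation preserves the restriction of $s$.
\end{lem}

\begin{proof}
Let $c,c_1,c_2$ be the cores of the three annuli. It suffices to consider the graphs $G\sqcup c_1\sqcup c_2$ with $G\subset\Sigma_0$. The value of $s$ on such a graph is obtained from a drawing of $G\sqcup c$ by doubling $c$.

Choose a type $\alpha$, create two $\alpha$--crossings between $c_1$ and $c_2$ by a detour, and push one of them around $c$. Every strand that it meets crosses $c_1$ and $c_2$ at two consecutive double points of a common type $\beta$. This is also true at the self-crossings of $c$. A $\beta$--detour of the strand moves it to the other side of the travelling crossing. After one circuit the two $\alpha$--crossings cancel, and we obtain the original drawing with $c_1$ and $c_2$ exchanged.
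\end{proof}

Now we associate bilinear forms with a drawing of $G$. Orient the edges. For $x\in H_1(G;\bZ)$, let $x_e$ be the coefficient of the edge $e$. At a double point $p$, let $e(p),f(p)$ be the edges containing the two branches, ordered so that their tangent vectors form a positive basis. For $\alpha\in T$, define
\begin{equation}\label{eqn_form}
\omega_\alpha(x,y)=\sum_{p\text{ of type }\alpha}\big(x_{e(p)}\,y_{f(p)}-x_{f(p)}\,y_{e(p)}\big).
\end{equation}
This alternating form is not affected by detours of other types. An $\alpha$--detour is a composition of local moves that add or remove a kink or a bigon, or move a strand across a double point or a vertex. A kink contributes zero to \eqref{eqn_form}, the two corners of a bigon cancel, and passing a double point changes no term. Passing a vertex preserves the sum because $x$ and $y$ are cycles. Hence $\omega_\alpha$ is defined on $\cV(G)$. Counting the crossings of parallel strands shows that the form of an induced drawing is the pull-back of $\omega_\alpha$.

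Suppose $s$ is a virtual structure on $\Sigma$. Remove a disk from each closed component of $\Sigma$, and let $G$ be a spine of what remains. Then $H_1(G;\bZ)=H_1(\Sigma;\bZ)$, and every graph in $\Sigma$ is isotopic into $N(G)$. Therefore $s$ is determined by $s(G)$, and there is a unique form $\omega_\alpha(s)$ on $H_1(\Sigma;\bZ)$ that pulls back to the form of $s(G')$ for every $G'\subset\Sigma$.

\begin{prop}\label{prop_two}
Suppose $T=\{\circ,\square\}$. Then $s\mapsto\omega_\square(s)$ is a bijection from the virtual structures on $\Sigma$ to the alternating $\bZ$--valued bilinear forms on $H_1(\Sigma;\bZ)$. A boundary component is null if and only if its class lies in the radical of the form.
\end{prop}

\begin{proof}
We first show that, for every graph $G$, the map $\omega_\square$ is a bijection from $\cV(G)$ to the alternating forms on $H_1(G;\bZ)$. After changing the spine, we may assume that each component of $G$ has one vertex. The edges $e_1,\dots,e_m$ then form a basis of $H_1(G;\bZ)$.

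Record each $\square$--crossing as an ordered pair of points on the edges. Every configuration of such pairs comes from a drawing, because any additional double points can be given the type $\circ$. Two drawings with the same configuration are equivalent: match their vertices and $\square$--crossings by a planar isotopy, and redraw the remaining arcs by $\circ$--detours. In particular, $\omega_\square$ is surjective.

The following changes of a configuration preserve its class in $\cV(G)$.
\begin{enumerate}
\item Exchange two adjacent points that belong to different crossings.
\item Delete a crossing whose two points are adjacent.
\item Delete two crossings of $e_i$ and $e_j$ that have opposite signs and are adjacent on both edges.
\end{enumerate}
To prove (1), choose a drawing in which the two crossings are the intersections of a short arc with two parallel strands, and in which these strands have a $\circ$--crossing next to the arc. A $\square$--detour of the arc across the $\circ$--crossing exchanges the two points and changes nothing else in the configuration. For (2) and (3), choose a drawing in which the crossings bound an empty kink or bigon.

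Using these changes, we remove all the self-crossings of type $\square$ and leave exactly $|\omega_\square(e_i,e_j)|$ crossings of type $\square$ between $e_i$ and $e_j$, all with the same sign. By (1), the order of the points on each edge is immaterial. So $\omega_\square$ is injective on $\cV(G)$.

It follows that $\omega_\square(s)$ determines $s$. Conversely, given a form on $H_1(\Sigma;\bZ)$, let $s(G)$ be the class corresponding to its pull-back to $H_1(G;\bZ)$. This defines a virtual structure. Finally, capping a boundary component divides $H_1(\Sigma;\bZ)$ by the class of that component, which proves the last statement.
\end{proof}

Notice that classes on different components of $\Sigma$ may pair non-trivially. For example, two circles that meet in one $\circ$--crossing and one $\square$--crossing give two annuli whose cores have pairing $\pm1$.

\section{Uniqueness of irreducible models}\label{sec_unique}

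A \emph{model} is a tuple $X=(\Sigma,s,L;L_0)$, where $s$ is a virtual structure on $\Sigma$, $L$ is a link in the interior of $\Sigma\times I$, and $L_0$ is a link in $S^3$. Either link may be empty. Two models $X$ and $X'$ are \emph{isomorphic} if $L_0$ is isotopic to $L_0'$ and there is a diffeomorphism $\varphi:\Sigma\to\Sigma'$ such that $\varphi^*s'=s$ and $(\varphi\times\id)(L)$ is isotopic to $L'$.

Suppose $D\subset\Sigma$ is a diagram of $L$. Then $s(D)$ is a multi-virtual diagram up to detours. Let $[X]$ be the multi-virtual link given by the split union of $s(D)$ with a classical diagram of $L_0$. This link does not depend on $D$. Indeed, suppose $D$ and $D'$ differ by a Reidemeister move in a disk, and let $G$ be the graph obtained by collapsing the disk to a vertex. Then $s(D)$ and $s(D')$ are induced by the same drawing of $G$, so they differ by a classical Reidemeister move.

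\begin{defn}
A model is \emph{tight} if $L$ has no non-empty local sublink, $L$ meets every component of $\Sigma\times I$, and no boundary component of $\Sigma$ is null. A spanning annulus is \emph{essential} if it is disjoint from $L$ and is not parallel, in the complement of $L$, to a component of $\partial\Sigma\times I$. A model is \emph{irreducible} if it is tight and has no essential annulus.
\end{defn}

This section is devoted to the following theorem.

\begin{thm}\label{thm_main}
The map $X\mapsto[X]$ is a bijection from the isomorphism classes of irreducible models to the multi-virtual links with types in $T$.
\end{thm}

\subsection{Tightening a model}
Consider three operations on models.
\begin{enumerate}
\item[(C1)] Delete a non-empty local sublink from $L$, and add it to $L_0$ by split union.
\item[(C2)] Delete a component of $\Sigma$ that carries no component of $L$.
\item[(C3)] Cap a null boundary component, and extend $s$.
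\end{enumerate}
They preserve $[X]$. This is clear for (C2) and (C3). For (C1), choose a diagram in which the local sublink lies in small disks disjoint from the rest. Its induced drawing has no virtual crossings, and can be moved away from the rest by detours.

\begin{lem}\label{lem_tight}
Every sequence of these operations starting from $X$ terminates. The resulting tight model $t(X)$ is unique up to isomorphism.
\end{lem}

\begin{proof}
Each operation decreases the total number of components of $L$, $\Sigma$ and $\partial\Sigma$. By induction on this number, it suffices to show that the results of any two operations on $X$ can be taken to a common model by further operations.

For two operations (C1), remove the rest of the largest local sublink. For two operations (C3), use Lemma \ref{lem_null}. All other pairs commute, because a local sublink stays local after capping and a null component stays null after restriction. The only exception is when (C2) deletes the component on which (C3) is performed, and in that case we delete the capped component.
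\end{proof}

\subsection{Cutting along an annulus}
Suppose $c$ is a simple closed curve such that $c\times I$ is disjoint from $L$. Let $X|c$ be the model obtained by restricting $s$ to $\Sigma|c$. We have $[X|c]=[X]$.

Suppose $X$ is tight and $A$ is an essential annulus. Move $A$ to a vertical annulus $c\times I$ by an ambient isotopy, carrying $L$ along, and define $X_A=t(X|c)$. We write $X\to X_A$. Two choices of the ambient isotopy differ by a diffeomorphism of $\Sigma\times I$ that is isotopic to the identity. Its restriction to the top preserves $s$, so (F2), applied to the cut surfaces, shows that $X_A$ is well defined up to isomorphism. For the same reason, $X_A$ is unchanged by isotopies of $A$ in the complement of $L$.

\begin{lem}\label{lem_cut}
Suppose $X$ is an arbitrary model and $c\times I$ is disjoint from $L$. Then either $t(X|c)\cong t(X)$ or $t(X)\to t(X|c)$.
\end{lem}

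\begin{proof}
If $c$ bounds a disk $\Delta$, then the part of $L$ in $\Delta\times I$ is local. Starting from $X|c$, move this part to $L_0$, delete $\Delta$, and cap the remaining copy of $c$, which is now null. The result is $X$ with the same local sublink moved to $L_0$. So $t(X|c)\cong t(X)$.

If $c$ does not bound a disk and $X$ is tight, then either $c\times I$ is essential, or it cuts off a collar that is deleted by (C2). The statement holds in both cases.

In the remaining case, let $X'$ be obtained from $X$ by one of (C1)--(C3). If the operation deletes the component containing $c$, then $t(X|c)\cong t(X')\cong t(X)$. Otherwise the same operation takes $X|c$ to $X'|c$; for (C1) this follows from (F3). Thus $t(X|c)\cong t(X'|c)$, and we conclude by the induction used in Lemma \ref{lem_tight}.
\end{proof}

Let $|\cdot|$ denote the number of components, and let $g$ denote the total genus. The \emph{complexity} of a tight model is the tuple of non-negative integers
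\[
\big(|L|,\ |L|-|\Sigma|,\ g(\Sigma),\ |\partial\Sigma|\big),
\]
ordered lexicographically. It decreases under $X\to X_A$. To see this, we may assume that $|L|$ is unchanged. A non-separating cut lowers the genus. A separating cut with part of $L$ on each side increases $|\Sigma|$. If one side misses $L$, then that side is deleted; since it is neither a disk nor a collar, either the genus or $|\partial\Sigma|$ drops.

Consequently every sequence $X\to X'\to\cdots$ terminates in an irreducible model. We call such a model an \emph{irreducible descendant} of $X$.

\subsection{Comparing two annuli}

\begin{prop}\label{prop_descendant}
A tight model has a unique irreducible descendant up to isomorphism.
\end{prop}

\begin{proof}
We use induction on the complexity of $X$. For each essential annulus $A$, the model $X_A$ has a unique irreducible descendant. Write $A\sim B$ if $X_A$ and $X_B$ have the same one. We show that $A\sim B$ for all transverse essential annuli $A,B$, by a second induction on $|A\cap B|$.

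A component of $A\cap B$ will be called \emph{trivial} if it is a contractible circle, or an arc with both ends on the same surface $\Sigma\times\{i\}$. Such a component cuts off a disk from each annulus. The exterior of $L$ is irreducible by (F3), and $\Sigma\times\{i\}$ is incompressible. Therefore, if there is a trivial component, an innermost one can be removed by an isotopy in the complement of $L$. So we assume that there is none. There are three cases.

{\bf Case 1}: $A$ and $B$ are disjoint. By (F1), we may assume $A=c\times I$ and $B=c'\times I$. By Lemma \ref{lem_cut}, the model $t(X|c|c')$ is reached in at most one step from each of $X_A$ and $X_B$. Hence $A\sim B$.

{\bf Case 2}: $A\cap B$ consists of arcs from the top to the bottom. Again we may assume $A=c\times I$ and $B=c'\times I$. Let $Q$ be a regular neighborhood of the connected set $c\cup c'$ such that $Q\times I$ misses $L$. Since $X$ is tight, some complementary region $R$ adjacent to $Q$ carries part of $L$, and $R$ is not a disk. Let $e$ be a common boundary curve of $Q$ and $R$.

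The curve $e$ cannot cut off a disk, or a collar missing $L$, on the side of $R$. It cannot do so on the side of $Q$ either, since that disk or collar would contain $c$, and $A$ is essential. So $e\times I$ is essential. It is disjoint from $A$ and $B$, and Case 1 gives $A\sim e\times I\sim B$.

{\bf Case 3}: $A\cap B$ consists of core circles. Let $\Sigma_1$ be the component of $\Sigma$ that carries the annuli. Their boundary curves are isotopic to a single curve $c\subset\Sigma_1$.

(a) Suppose $c$ is not parallel to a boundary component. Let $\gamma$ be the circle of $A\cap B$ that is closest to the top in $A$. Join the part of $A$ above $\gamma$ to the part of $B$ below $\gamma$, and push the union off $A\cup B$ near the corner. We obtain a spanning annulus $C$ in the complement of $L$ with $C\cap B=\emptyset$ and $|C\cap A|<|A\cap B|$. It is essential by the assumption on $c$. Hence $A\sim C\sim B$.

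(b) Suppose $c$ is parallel to a boundary component $d$, and $\Sigma_1$ is not an annulus. Let $V_A$ and $V_B$ be the solid tori between $d\times I$ and $A$, $B$ respectively. Both meet $L$. The frontier of a thin regular neighborhood of $V_A\cup V_B$ is made of parallel copies of subannuli of $A$ and $B$ glued along core circles. It has exactly one boundary circle on the top and one on the bottom. Therefore one of its components is a spanning annulus $C$, which is disjoint from $A$, $B$ and $L$. The collar cut off by $C$ contains $V_A$, and the other side of $C$ is not a collar. So $C$ is essential, and $A\sim C\sim B$.

(c) Suppose $\Sigma_1$ is an annulus, and write $\Sigma_1\times I=S^1\times I^2$. Make $A$ vertical. It cuts $S^1\times I^2$ into two solid tori, which $B$ meets in annuli with longitudinal boundaries. After a further ambient isotopy, we thus have $A=S^1\times a$ and $B=S^1\times b$ for arcs $a,b\subset I^2$. The complementary regions of $a\cup b$ are disks. Hence the part of $L$ over $\Sigma_1$ is a union of links $L_j\subset S^1\times\Delta_j$, where $\Delta_1,\dots,\Delta_r$ are disjoint parametrized disks that miss $a\cup b$.

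An isotopy of $I^2$ makes $a$ vertical and takes the disks $\Delta_j$ to translates of one small parametrized disk, with disjoint horizontal projections. Cut along $A$ and along further vertical annuli that separate the disks. By Lemma \ref{lem_cut}, a sequence of steps leads from $X_A$ to $t(Y)$, where $Y$ is obtained from $X$ by replacing $\Sigma_1$ with $r$ parallel annuli that carry $L_1,\dots,L_r$ in some order. The same construction leads from $X_B$ to $t(Y')$, where $Y'$ differs from $Y$ only in this order. By Lemma \ref{lem_swap}, $Y\cong Y'$. Hence $A\sim B$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_main}}
For an arbitrary model $X$, let $\rho(X)$ be the irreducible descendant of $t(X)$. Then $[\rho(X)]=[X]$. By Lemma \ref{lem_cut} and Proposition \ref{prop_descendant}, we have $\rho(X|c)\cong\rho(X)$. Suppose $\Sigma'$ is a subsurface of the interior of $\Sigma$ and $L\subset\Sigma'\times I$. Cutting along $\partial\Sigma'$ and applying (C2) gives
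\begin{equation}\label{eqn_sub}
\rho(\Sigma',s|_{\Sigma'},L;L_0)\cong\rho(\Sigma,s,L;L_0).
\end{equation}

A multi-virtual diagram $E$ defines a model $X(E)$. Its surface is the thickening of the underlying graph, its virtual structure is given by the drawing, its link is given by the classical crossings, and $L_0$ is empty. The link $[X(E)]$ is represented by $E$, so the map in the theorem is surjective.

Detours do not change $X(E)$. Suppose $E$ and $E'$ differ by a classical Reidemeister move in a disk. Collapsing the disk to a vertex gives a drawing of a graph $G$, and hence a virtual structure on $N(G)$. The models $X(E)$ and $X(E')$ are restrictions of it to two subsurfaces, and their links are isotopic in $N(G)\times I$. By \eqref{eqn_sub}, the model $\rho(X(E))$ is an invariant of the multi-virtual link.

Finally, suppose $X$ is irreducible, $D\subset\Sigma$ is a diagram of $L$, and $E$ is the split union of $s(D)$ with a classical diagram $D_0$ of $L_0$. Then $X(E)$ is the restriction of a model on $N(D)\sqcup\Delta$, where $\Delta$ is a disk containing $D_0$. Apply (C1) and (C2) to $\Delta$ and use \eqref{eqn_sub} twice to obtain
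\[
\rho(X(E))\cong\rho(N(D),s|_{N(D)},L;L_0)\cong\rho(X)=X.
\]
So $[X]$ determines $X$. \qed

\begin{cor}
Suppose $T=\{\circ,\square\}$. Multi-virtual links are classified by the tuples $(\Sigma,\omega,L;L_0)$ up to diffeomorphism and isotopy, where $\omega$ is an alternating form on $H_1(\Sigma;\bZ)$ with no boundary class in its radical, and $L$ meets every component of $\Sigma\times I$, has no non-empty local sublink, and admits no essential annulus. The link has a diagram without $\square$--crossings if and only if $\omega=0$.
\end{cor}

\begin{proof}
The first statement combines Theorem \ref{thm_main} and Proposition \ref{prop_two}. A diagram without $\square$--crossings has the zero form, and the form stays zero under cuts and (C1)--(C3). The converse follows from Proposition \ref{prop_two}.
\end{proof}

\section{Khovanov homology}\label{sec_Kh}

Fix a type $\circ\in T$, and regard virtual links as multi-virtual links whose virtual crossings all have type $\circ$. Forgetting the types of a multi-virtual link gives its \emph{underlying} virtual link.

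Suppose $K$ is a multi-virtual link with irreducible model $(\Sigma,s,L;L_0)$. Let $\Lambda$ be the quotient of $H_1(\Sigma;\bZ)$ by the common radical of the forms $\omega_\alpha(s)$ with $\alpha\neq\circ$. These forms descend to $\Lambda$. Let $P=(\Lambda\setminus\{0\})/\pm$, and let $\bZ[P]$ be the free abelian group on $P$. We define a homology theory graded by $\bZ\oplus\bZ\oplus\bZ[P]$. Gradings by the classes of the circles in a resolution go back to Asaeda--Przytycki--Sikora \cite{APS}, and the complex below is a variant of that of Manturov--Nikonov \cite{MN}. It is Theorem \ref{thm_main} that makes its homology an invariant of $K$.

Let $D$ be the union of a diagram of $L$ on $\Sigma$ and a diagram of $L_0$ on a separate disk. For each vertex $v$ of the cube of resolutions, let $D_v$ be the resolved diagram. Let $(C(D),d)$ be the Khovanov complex over $\bZ/2$ of the underlying virtual link \cite{Ma,TT}, with its usual bigrading. Its generators are the labelings of the circles of $D_v$ by signs. The merge and split maps are Khovanov's, and a band that takes one circle to one circle gives the zero map.

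A circle with label $\pm$ and with class $a\in P$ is given the degree $\pm a\in\bZ[P]$. A circle whose class in $\Lambda$ is zero is given the degree zero. The degree of a generator is the sum of the degrees of its circles. Let $d_0$ be the part of $d$ that preserves this degree.

\begin{lem}\label{lem_filtered}
We have $d_0^2=0$. The graded homology of $(C(D),d_0)$ is unchanged by Reidemeister moves on the surface.
\end{lem}

\begin{proof}
Choose a function $w:P\to[1,2]$ whose values are linearly independent over $\mathbb{Q}$, and set $w(0)=0$. It extends to an injection $\bZ[P]\to\mathbb{R}$, which gives every generator a real weight.

The three circles of a merge or a split cobound a pair of pants, so their classes satisfy $a=\pm a_1\pm a_2$. The numbers $w(a),w(a_1),w(a_2)$ satisfy the triangle inequalities: either one of them is zero and the other two are equal, or they all lie in $[1,2]$. The non-zero components of the two maps are
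\[
(+,+)\mapsto +,\qquad (\pm,\mp)\mapsto -,\qquad +\mapsto(\pm,\mp),\qquad -\mapsto(-,-).
\]
By the triangle inequalities, none of them increases the weight. So $d$ is filtered and $d_0$ is its associated graded map.

The homotopy equivalences for the Reidemeister moves, and the homotopies themselves, are induced by cobordisms supported over a disk \cite{BN,TT}. They are sums of compositions of band maps with births and deaths of contractible circles. All of these are filtered, so they induce homotopy equivalences of the associated graded complexes.
\end{proof}

\begin{defn}
Define $\MKh(K)=H(C(D),d_0)$. It is considered together with the group $\Lambda$ and its forms, up to isomorphism.
\end{defn}

Kauffman's generalized bracket \cite{Ka24} takes values in the $\bZ[q^{\pm1}]$--module spanned by the unoriented multi-virtual links without classical crossings, in which a split trivial circle acts by $q+q^{-1}$. In Khovanov's normalization, its value on a diagram $E$ with $n_\pm$ positive and negative classical crossings is
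\[
J(K)=(-1)^{n_-}q^{n_+-2n_-}\sum_v(-q)^{|v|}\,[E_v].
\]
The chromatic bracket of \cite{Ka24} is a specialization of it.

\begin{thm}\label{thm_Kh}
The homology $\MKh(K)$ is an invariant of the multi-virtual link $K$. It has the following properties.
\begin{enumerate}
\item If $K$ is a virtual link, then $\Lambda=0$ and $\MKh(K)$ is its Khovanov homology over $\bZ/2$.
\item There is a spectral sequence from $\MKh(K)$ to the Khovanov homology over $\bZ/2$ of the underlying virtual link.
\item If $T=\{\circ,\square\}$, then the graded Euler characteristic of $\MKh(K)$ and the form on $\Lambda$ determine $J(K)$.
\end{enumerate}
\end{thm}

\begin{proof}
Invariance follows from Theorem \ref{thm_main} and Lemma \ref{lem_filtered}. If $K$ is a virtual link, then the forms $\omega_\alpha$ with $\alpha\ne\circ$ vanish on one of its models, hence on the irreducible one. This proves (1). The filtration by weight gives (2).

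For (3), let $x_a$ be the variable that records the coordinate $a\in P$, and let $z_a=qx_a+q^{-1}x_a^{-1}$. The graded Euler characteristic is given by the same state sum as $J(K)$, with a factor $z_a$ for each circle of class $a$ and a factor $q+q^{-1}$ for each circle of class zero. The elements $z_a$ are algebraically independent over $\bZ[q^{\pm1}]$, so the coefficient of each monomial $z_{a_1}\cdots z_{a_m}$ is determined by the Euler characteristic.

The states of the diagram $s(D)$ are the drawings $s(D_v)$. By Proposition \ref{prop_two}, such a drawing is determined by the values of $\omega_\square$ on its circles, and a circle of class zero is split and trivial. Therefore $J(K)$ is obtained by replacing $z_{a_1}\cdots z_{a_m}$ with the drawing of $m$ circles whose form has the matrix $(\omega_\square(a_i,a_j))$. The choice of sign for $a_i$ only affects the orientation of the $i$--th circle.
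\end{proof}

The next example shows that the extension is non-trivial.

\begin{exmp}
Let $\Sigma$ be a pair of pants whose boundary classes are $a$, $b$ and $-a-b$. Let $L$ be the knot given by a figure-eight curve with one crossing in the class $a-b$. For $n\geq1$, set $\omega_\square(a,b)=n$, and let $K_n$ be the resulting multi-virtual knot.

The form has zero radical. The class $a-b$ is not a multiple of a boundary class, so $L$ lies neither in a ball nor over a collar. Every non-contractible simple closed curve in $\Sigma$ is parallel to the boundary. Hence the model is irreducible, and the knots $K_n$ are pairwise distinct.

One resolution has two circles with classes $a,b$, and the other has one circle with class $a+b$. Thus $d_0=0$ and $\dim\MKh(K_n)=6$. The underlying virtual knot is the unknot, whose Khovanov homology has dimension $2$.
\end{exmp}

\section{Algorithmic recognition}\label{sec_algorithm}

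The purpose of this section is to prove the following result.

\begin{thm}\label{thm_algorithm}
Suppose $|T|=2$. There is an algorithm that decides whether two multi-virtual diagrams represent the same link. There is also an algorithm that computes the irreducible model, and hence $\MKh$, from a diagram.
\end{thm}

Because of the form $\omega_\square$, it is not enough to decide whether two link exteriors are homeomorphic. We need to find all the diffeomorphisms of the surfaces that match the links. Lemma \ref{lem_intersection} below confines them to an explicit finite list.

We start with a lemma on crossing numbers. For the analogous result on virtual links, see \cite{BR}.

\begin{lem}\label{lem_crossing}
Suppose the links of a model have diagrams with $n$ crossings in total. Then after one of (C1)--(C3), or a cut along a spanning annulus disjoint from $L$, they have diagrams with at most $n$ crossings in total. In particular, the irreducible model realizes the minimal number of classical crossings.
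\end{lem}

\begin{proof}
Suppose $L$ has been isotoped off $c\times I$, where $c$ is non-contractible. Let $\Sigma_j$ be a component of $\Sigma|c$, and let $L_j$ be the sublink that it carries. The surface $\Sigma_j$ is $\pi_1$--injective in its component of $\Sigma$. The interior of the corresponding covering space is $\Sigma_j$ with open collars attached.

Lift to this covering the isotopy from $L_j$ to its position in the given diagram. Distinct crossings of the lifted diagram project to distinct crossings of the subdiagram of $L_j$. Shrinking the collars gives a diagram of $L_j\subset\Sigma_j\times I$ with no more crossings than that subdiagram. For (C1), apply the same argument to each non-split local factor, using the universal covering. The operations (C2) and (C3) do not change the diagram.
\end{proof}

We call a diagram on $\Sigma$ \emph{cellular} if each of its complementary regions is a disk or a collar of a boundary component.

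\begin{lem}\label{lem_cellular}
A tight model is irreducible if and only if every diagram of $L$ is cellular.
\end{lem}

\begin{proof}
An essential annulus $c\times I$ gives a diagram that misses $c$, and the region containing $c$ is neither a disk nor a collar. Conversely, suppose $R$ is a region of a diagram that is neither a disk nor a collar. Let $e\subset R$ be a curve parallel to one of its ends along the diagram. If $e$ bounded a disk, then that disk would contain part of the diagram, and $L$ would have a non-empty local sublink. If $e$ cut off a collar missing the diagram, then $R$ would be a collar. So $e\times I$ is essential.
\end{proof}

For a non-contractible simple closed curve $c$, let $m(c)$ be the least number of transverse intersection points of $L$ with a spanning annulus isotopic to $c\times I$. For every diagram $D$ transverse to $c$, we have $m(c)\le|c\cap D|$. Let $i(\cdot,\cdot)$ denote the geometric intersection number.

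\begin{lem}\label{lem_intersection}
In an irreducible model, $i(c,c')\le 2\,m(c)\,m(c')$.
\end{lem}

\begin{proof}
Assume $i(c,c')>0$. Choose transverse annuli $A,B$ that realize $m(c),m(c')$, with $A\cap B\cap L=\emptyset$ and with $|A\cap B|$ minimal.

Suppose $A\cap B$ has trivial components. Among all the disks that they cut off from $A$ or $B$, choose one with the fewest points of $L$, and subject to this an innermost one. Say that it lies in $A$. Its interior misses $B$. Replace the corresponding disk of $B$ by a parallel copy of the chosen disk. We obtain a spanning annulus that has a boundary circle in common with $B$, and is therefore isotopic to $c'\times I$. It meets $L$ in at most $m(c')$ points and meets $A$ in fewer components, which is a contradiction.

There are no core circles in $A\cap B$, because $i(c,c')>0$. By (F1), we can make both annuli vertical. So $L$ has a diagram that cuts $c$ into $m(c)$ arcs and $c'$ into $m(c')$ arcs. This diagram is cellular by Lemma \ref{lem_cellular}; in particular, it meets both curves. In a disk or a collar, the arcs can be homotoped relative to their ends so that any two meet at most twice. The inequality follows.
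\end{proof}

We use two results of Haken's theory \cite{Mat}. The first is that the irreducibility of a compact $3$--manifold is decidable. The second is that one can decide whether two Haken manifolds with boundary patterns are homeomorphic by a map preserving the patterns \cite[Theorem 6.1.6]{Mat}. They yield algorithms for the following problems.
\begin{enumerate}
\item[(A1)] Decide whether $L\subset\Sigma\times I$ has a non-empty local sublink.
\item[(A2)] Given links in $\Sigma\times I$ and $\Sigma'\times I$ without non-empty local sublinks, decide whether some diffeomorphism $\Sigma\to\Sigma'$ takes one to the other up to isotopy.
\item[(A3)] Decide the same question for a prescribed diffeomorphism.
\item[(A4)] Decide whether two oriented links in $S^3$ are isotopic.
\end{enumerate}
For (A2), give the exteriors boundary patterns that record the meridians, the orientations, and the top, bottom and sides, and apply (F2). For (A3), add to the pattern a cell decomposition of the top that has no symmetries.

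\begin{proof}[Proof of Theorem \ref{thm_algorithm}]
By Proposition \ref{prop_two}, we may store a virtual structure as a matrix. For the model $X(E)$ of a diagram $E$, this matrix is computed by \eqref{eqn_form}. Finding the null boundary components, and updating the form after a cut or after (C2) and (C3), are problems in linear algebra. If (A1) shows that there is a non-empty local sublink, we enumerate sequences of Reidemeister moves on the surface until such a sublink appears in a disk disjoint from the rest of the diagram, and apply (C1). Thus $t(X)$ is computable.

Suppose $X$ is tight and $L$ is given by a diagram with $n$ crossings. By Lemmas \ref{lem_crossing} and \ref{lem_cellular}, $X$ fails to be irreducible if and only if $L$ has a non-cellular diagram with at most $n$ crossings. Up to diffeomorphism, there are finitely many diagrams on $\Sigma$ with $|L|$ components and at most $n$ crossings, and they can be listed. So (A1) and (A2) decide whether $X$ is irreducible. If it is not, we enumerate Reidemeister moves until a non-cellular diagram appears, cut along the curve found in Lemma \ref{lem_cellular}, and tighten again. The complexity decreases, so this procedure computes the irreducible model.

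By Theorem \ref{thm_main}, it remains to decide whether two irreducible models $X$ and $X'$ are isomorphic. Compare $L_0$ and $L_0'$ by (A4). Let $D,D'$ be diagrams of $L,L'$. Choose finite sets $\mathcal C,\mathcal C'$ of non-contractible simple closed curves that fill $\Sigma,\Sigma'$ and are transverse to the diagrams. No curves are needed on annuli or pairs of pants. If a diffeomorphism $\varphi:\Sigma\to\Sigma'$ takes $L$ to $L'$ up to isotopy, then it preserves $m$. By Lemma \ref{lem_intersection},
\begin{equation}\label{eqn_bound}
i(\varphi(c),c')\le 2\,|c\cap D|\cdot|c'\cap D'|\qquad\text{for all }c\in\mathcal C,\ c'\in\mathcal C'.
\end{equation}
Since $\mathcal C'$ fills $\Sigma'$, these inequalities leave a computable finite list of possibilities for each $\varphi(c)$. Since $\mathcal C$ fills $\Sigma$, the Alexander method \cite{FM} then gives a computable finite list of isotopy classes of diffeomorphisms satisfying \eqref{eqn_bound}. Here isotopies are allowed to rotate the boundary. For each $\varphi$ on the list, use (A3) to compare the links, and check whether $\varphi$ preserves the form $\omega_\square$. The models are isomorphic if and only if $L_0$ is isotopic to $L_0'$ and some $\varphi$ passes both tests.
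\end{proof}

\end{document}
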